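\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pair}[1]{\langle #1,\lambda\rangle}

\begin{document}
\title{A singular Poincar\'e lemma for commuting linear vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families of commuting linear vector fields satisfy a
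smooth singular Poincar\'e lemma in all degrees. The answer consists of
a semisimplicity condition and a Diophantine condition on each of
finitely many subspaces. For semisimple families we obtain the answer in
each degree separately. In particular, the theorem of Miranda and
V\~u Ng\d{o}c holds in every degree, for a Cartan subalgebra of any real
semisimple Lie algebra in any representation. As an application we
compute the whole deformation cohomology of the linear model of a
non-degenerate singularity of an integrable system.
\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e's lemma says that the de Rham complex of germs is exact in
positive degrees. The differential of this complex is built from the
vector fields $\partial/\partial x_i$, and the same construction applies
to any commuting vector fields $X_1,\dots,X_r$. If they vanish at the
origin, exactness is lost, because cochains whose coefficients are first
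integrals are closed and need not be exact. A \emph{singular Poincar\'e
lemma} states that these cochains account for all the cohomology. In
degree one it says that the relations $X_i(g_j)=X_j(g_i)$ imply
$g_i=f_i+X_i(G)$, where the $f_i$ are common first integrals.

Miranda and V\~u Ng\d{o}c \cite{MV} proved this statement in degree one,
in the smooth category, when the $X_i$ form a basis of a Cartan
subalgebra of $\mathfrak{sp}(2r,\RM)$. Their theorem completed work of
Eliasson \cite{eli1,eli2}; the analytic case goes back to Vey
\cite{vey}. Higher degrees were studied by Miranda and Solha \cite{MS1}
for the closely related complex of foliated forms. In the smooth
category they treated all degrees for elliptic singularities, and
degree one and the top degree when hyperbolic components are present but
focus-focus components are not. See \cite{MS2} for a twisted version.

For other linear vector fields, Guillemin and Schaeffer \cite{GS} solved
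the equation $X(f)=g$ with flat data at a hyperbolic zero. The
neighbouring problem of smooth conjugacy of abelian actions was studied
by Dumortier and Roussarie \cite{DR} and by Chaperon \cite{ch1,ch2}.
Chaperon's hypothesis of weak hyperbolicity asks, for an action of
$\RM^r$, that no $r$ of the real parts of the weights have the origin in
their convex hull. The systems of \cite{MV} are in general not weakly
hyperbolic.

In this note we allow all degrees and \emph{arbitrary} commuting linear
vector fields, and we give conditions which are necessary as well as
sufficient (Theorem~\ref{main}). We also say which invariant cochains
are exact (Theorem~\ref{exact}), so that the cohomology is completely
described. The conditions are attached to the subspaces that are
positively spanned by real parts of weights. They cannot be read from
the small divisors of the formal problem: there are two commuting
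quadratic Hamiltonians on $\RM^6$ whose formal problem has no small
divisors and for which the smooth lemma fails in degree one.

As in \cite{eli1,MV}, we alternate between formal solutions and flat
remainders. Since the action is no longer a product, we do so along each
sum of Lyapunov subspaces in turn. Some of the flat problems are solved
by the integral of Nelson \cite{nelson} and Guillemin--Schaeffer
\cite{GS}. For the others we retract along the orbits onto the zero set
of a moment map of Kempf--Ness type \cite{KN}. The idea of computing
flat cohomology by a retraction along the leaves was used by
M\u{a}rcu\c{t} and Zeiser \cite{MZ1,MZ2} for $\mathfrak{sl}_2$.
Section~\ref{sec:def} returns to integrable systems.

\section{The result}

We work with germs of $C^\infty$ functions at the origin of $V=\RM^n$.
A function is \emph{flat} along a set if it vanishes there together with
all its derivatives.

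Let $X_1,\dots,X_r$ be commuting linear vector fields on $V$. For
$a\in\fa=\RM^r$ let $X_a=\sum a_iX_i$, let $A(a)$ be the matrix of
$X_a$, and let $\phi_a=e^{A(a)}$. A \emph{$k$-cochain} is a germ
$g\colon(V,0)\to\Lambda^k\fa^*$. Its differential is
$dg=\sum_i e^i\wedge X_i(g)$, where $e^1,\dots,e^r$ is the standard
basis of $\fa^*$. We have Cartan's formula $d\iota_a+\iota_ad=X_a$. A
cochain is \emph{invariant} if all the $X_i$ annihilate it. The singular
Poincar\'e lemma in degree $k$ is the following property.
\begin{itemize}
\item[$(P_k)$] Every $k$-cocycle $g$ can be written $g=f+dG$ with $f$
invariant.
\end{itemize}

Let $\lambda_1,\dots,\lambda_n\in\fa^*\otimes\CM$ be the weights, that
is, the diagonal entries of $A(a)$ in a simultaneous triangular form.
For $\alpha\in\ZM^n$ put $\pair{\alpha}=\sum\alpha_j\lambda_j$. Let
$E=\{\re\lambda_1,\dots,\re\lambda_n\}\subset\fa^*$. Grouping the
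generalised weight spaces by real part gives
$V=\bigoplus_{\mu\in E}V_\mu$. We write $A(a)=S(a)+N(a)$ for the Jordan
decomposition. Both terms are linear in $a$, and all these matrices
commute.

\begin{defn}
A subset $I\subset E$ is \emph{balanced} if
$\sum_{\mu\in I}\gamma_\mu\mu=0$ for some real numbers $\gamma_\mu>0$;
the empty set is balanced. A subspace $L\subset\fa^*$ is \emph{balanced}
if it is spanned by a balanced set. We write
$V_L=\bigoplus_{\mu\in E\cap L}V_\mu$, and $L^\perp\subset\fa$ for the
annihilator of $L$.
\end{defn}

The convex cone generated by a balanced set is equal to its span. It
follows that $E\cap L$ is balanced whenever $L$ is. There are finitely
many balanced subspaces, and $0$ is one of them. To each we attach two
conditions.
\begin{itemize}
\item[$(N_L)$] If $\alpha\in\NM^n$, $\re\pair{\alpha}\in L$ and
$\alpha_j\neq0$, then $N(b)$ vanishes on $V_{\re\lambda_j}$ for all
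$b\in L^\perp$.
\item[$(D_L)$] For every $\beta\in\NM^n$ there is $s>0$ with the
following property. If $m\in\ZM^n$ and $m_j=0$ whenever
$\re\lambda_j\notin L$, then the restriction of $\pair{\beta+m}$ to
$L^\perp$ is either zero or of norm at least $(2+|m|)^{-s}$.
\end{itemize}
Note that $(N_L)$ implies $N(b)=0$ on $V_L$ for $b\in L^\perp$, and that
it is automatic if the $X_i$ are semisimple.

\begin{thm}\label{main}
Let $X_1,\dots,X_r$ be commuting linear vector fields and let
$1\le k\le r$. The following are equivalent:
\begin{enumerate}
\item $(P_\ell)$ holds for every $\ell\ge k$;
\item $(N_L)$ and $(D_L)$ hold for every balanced subspace $L$ with
$\dim L\le r-k$.
\end{enumerate}
If $(N_L)$ holds for all these $L$, in particular if the $X_i$ are
semisimple, then both statements are equivalent to $(P_k)$.
\end{thm}

\begin{thm}\label{exact}
Let $1\le k\le r$ and assume $(N_L)$ for every balanced $L$ with
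$\dim L\le r-k$. An invariant $k$-cochain $f$ is exact if and only if,
for each such $L$, the restriction of $f$ to $\Lambda^kL^\perp$ is flat
along $V_L$.
\end{thm}

Adding coordinates on which the $X_i$ act trivially does not affect the
conditions. Both theorems therefore hold with parameters.

\begin{cor}\label{cartan}
The singular Poincar\'e lemma holds in all degrees in each of the
following cases:
\begin{enumerate}
\item the $X_i$ are diagonalisable over $\RM$, with arbitrary
eigenvalues;
\item the $X_i$ come from a basis of a Cartan subalgebra of a real
semisimple Lie algebra, acting in any finite-dimensional representation.
\end{enumerate}
\end{cor}
\begin{proof}
In both cases $N=0$. In the first, the restriction in $(D_L)$ does not
depend on $m$. In the second, the weights lie in the weight lattice
$\Gamma$, which is generated by a complex basis of $\fa^*\otimes\CM$.
The subspace $L\otimes\CM$ is spanned by elements
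$\lambda_j+\bar\lambda_j$ of $\Gamma$. Hence $\Gamma$ has discrete image
in $(\fa^*/L)\otimes\CM$, which gives $(D_L)$.
\end{proof}

The theorem of \cite{MV} is the case of degree one for
$\mathfrak{sp}(2r,\RM)$ acting on the sum of $\RM^{2r}$ and a trivial
representation.

\medskip\noindent\textbf{Remarks:}
\begin{enumerate}
\item The subspaces $L\ne0$ do matter. On $\RM^6$ let
$R_i=x_i\partial_{y_i}-y_i\partial_{x_i}$ and
$H=y_3\partial_{y_3}-x_3\partial_{x_3}$, and take
\[
X_1=R_1+H,\qquad X_2=R_2+\theta H,\qquad\theta\in\RM.
\]
The weights are $\pm\sqrt{-1}\,e^1$, $\pm\sqrt{-1}\,e^2$ and
$\pm(e^1+\theta e^2)$. They generate a discrete group, so the formal
problem has no small divisors and $(P_2)$ holds. The line
$L=\RM(e^1+\theta e^2)$ is balanced, and $(D_L)$ concerns the numbers
$m_1\theta-m_2$. Thus $(P_1)$ holds if and only if $\theta$ is not a
Liouville number.
\item The last assertion of Theorem~\ref{main} is false without
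$(N_L)$. Take $X_i=y_i\partial_x$ on $\RM^{r+1}$ with $r\ge2$. Then
$(N_0)$ fails, and so does $(P_r)$. However, the relations
$y_i\partial_xg_j=y_j\partial_xg_i$ give $\partial_xg_i=y_ih$ for a
smooth $h$. If $\partial_x^2G=h$, then $g_i-X_i(G)$ is invariant, so
$(P_1)$ holds. For families violating the conditions $(N_L)$ we do not
give a criterion for a single property $(P_k)$ with $k<r$.
\end{enumerate}

\section{Preliminaries}

From now on functions are complex valued. Taking real and imaginary
parts shows that this changes none of the statements.

\subsection{Coordinates and norms}
The space $V$ is a direct sum of \emph{blocks}, one for each distinct
real weight and one for each distinct pair of conjugate non-real
weights. A block of the second kind has a complex structure for which
$S(a)$ is multiplication by $\lambda_j(a)$ and $N(a)$ is complex linear.
In each block choose a basis making all the $N(a)$ strictly triangular,
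and declare these bases orthonormal and the blocks orthogonal. Then
$S(a)-\mu(a)$ is skew-symmetric on $V_\mu$. By rescaling the bases we
can arrange that
\begin{equation}\label{eta}
\|N(a)\|\le\eta|a|,
\end{equation}
with $\eta>0$ as small as we wish. As we deal with germs, the norm may
be changed from one step of the proof to the next.

We also fix complex-valued linear coordinates $x_1,\dots,x_n$ such that
$x_j\circ S(a)=\lambda_j(a)x_j$. If $N(b)=0$ on $V_{\re\lambda_j}$, then
$X_b(x_j)=\lambda_j(b)x_j$.

\subsection{Flat and tempered functions}
Fix $I\subset E$. Let $V^I=\bigoplus_{\mu\in I}V_\mu$ and let $W$ be the
sum of the other $V_\mu$. We write points of $V$ as $(z,w)$, with
$z=\sum_{\mu\in I}z_\mu\in V^I$ and $w\in W$. The symbol $w^\alpha$
denotes a monomial in the $x_j$ with $\re\lambda_j\notin I$. For
$0<\varepsilon\le1$ put
\[
\delta(z)=\min_{\mu\in I}|z_\mu|,\qquad Z=\{(z,w):\delta(z)=0\},\qquad
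U_\varepsilon=\{(z,w):|z|<\varepsilon\},
\]
with $\delta=1$ if $I$ is empty.

Since $\delta$ is the distance to $Z$, a smooth function on
$U_\varepsilon\setminus Z$ extends to a smooth function flat along $Z$
if and only if each of its derivatives is $O(\delta^M)$ for every $M$,
on compact subsets of $U_\varepsilon$. We call the function
\emph{tempered} if each derivative is $O(\delta^{-M})$ for some $M$, on
compact subsets of $U_\varepsilon$. The product of a flat function and a
tempered function is flat.

Let $\F_p(\varepsilon)$, or simply $\F_p$, be the space of smooth
functions on $U_\varepsilon$ which are flat along $Z$ and are
homogeneous polynomials of degree $p$ in $w$. It is preserved by the
$X_a$.

\subsection{A retraction along the orbits}
Let $\fc\subset\fa$ be a subspace. We call $J\subset I$
\emph{$\fc$-balanced} if $\sum_{\mu\in J}\gamma_\mu\,\mu|_\fc=0$ with
all $\gamma_\mu>0$. We say that $\fc$ is \emph{adapted} to $I$ if
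\begin{itemize}
\item[(a)] the forms $\mu|_\fc$, $\mu\in I$, generate $\fc^*$ as a
convex cone;
\item[(b)] whenever $J\subset I$ is $\fc$-balanced and $c\in\fc$
annihilates $J$, the matrix $N(c)$ vanishes on $V^J$.
\end{itemize}

\begin{lemma}\label{adapted}
Assume $(N_L)$ for all balanced $L$ with $\dim L<s$. If $I$ contains a
balanced set of rank at least $s$, there is a subspace of dimension $s$
adapted to $I$. If $I$ is balanced and spans a subspace $L$ of dimension
$s$, every complement of $L^\perp$ is adapted to $I$.
\end{lemma}
\begin{proof}
Let $\fc$ have dimension $s$ and satisfy
$\rk(J|_\fc)=\min(s,\rk J)$ for all $J\subset I$. A generic subspace has
this property, and in the second case so does every complement of
$L^\perp$. Condition (a) is clear. Let $J$ and $c$ be as in (b). If
$\rk J\ge s$, then $c=0$. Otherwise restriction to $\fc$ is injective on
the span $L'$ of $J$. Then $J$ is balanced and $(N_{L'})$ applies.
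\end{proof}

\begin{prop}\label{retr}
Let $\fc$ be adapted to $I$, let $\eta$ be small enough, and put
\[
\Phi(z)=\sum_{\mu\in I}|z_\mu|^2\,\mu|_\fc\in\fc^*.
\]
For $t\in[0,1]$ and $z\in V^I\setminus Z$ there is a unique
$\tau_t(z)\in\fc$ such that $\Phi(\phi_{\tau_t(z)}z)=(1-t)\Phi(z)$. It
is smooth in $(t,z)$. Set $h_t(z,w)=\phi_{\tau_t(z)}(z,w)$.
\begin{enumerate}
\item We have $\tau_t(z)=0$ if $t=0$ or $\Phi(z)=0$. For $c\in\fc$ we
have $\tau_1(\phi_cz)=\tau_1(z)-c$ and $h_1\circ\phi_c=h_1$.
\item There is $C_0\ge1$ such that $|h_t(z,0)|\le C_0|z|$.
\item On $U_{1/C_0}$ the maps $\tau_t$, $\partial_t\tau_t$ and $h_t$ are
tempered. If $F\in\F_p(\varepsilon)$, then
$F\circ h_t\in\F_p(\varepsilon/C_0)$. All the bounds are uniform in $t$.
\item If $I$ is balanced and its span $L$ satisfies $(N_L)$, then
$\tau_t\circ\phi_b=\tau_t$ and $h_t\circ\phi_b=\phi_b\circ h_t$ for
$b\in L^\perp$.
\end{enumerate}
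\end{prop}

\begin{proof}
We may assume $s=\dim\fc>0$. The proof has three steps.

\smallskip\noindent\textbf{1. Growth along the orbits.}
For a non-empty $\fc$-balanced $J\subset I$ and $c\in\fc$, let
$|c|_J=\max_{\mu\in J}|\mu(c)|$. By (a), the set $I$ itself is
$\fc$-balanced and $|\cdot|_I$ is a norm. The positive relations give
$\kappa\in(0,1]$ such that $\max_{\mu\in J}\mu(c)\ge2\kappa|c|_J$ for
all $J$ and $c$. By (b) and \eqref{eta}, we have
$\|N(c)|_{V^J}\|\le\kappa|c|_J$ if $\eta$ is small. Now
\[
X_c(\log|z_\mu|)=\tilde\mu(c),\qquad\text{where}\quad
\tilde\mu(c)=\mu(c)+\frac{\langle N(c)z_\mu,z_\mu\rangle}{|z_\mu|^2}.
\]
Integrating, we obtain
\begin{equation}\label{growth}
\bigl|\log|\phi_cz_\mu|-\log|z_\mu|-\mu(c)\bigr|\le\kappa|c|_J
\qquad(\mu\in J).
\end{equation}
We choose $\mu$ with $\mu(c)$ maximal in $I$, and then with $\mu(c)$
minimal in $J$. This gives
\begin{equation}\label{updown}
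|\phi_cz|\ge e^{\kappa|c|_I}\delta(z),\qquad
\min_{\mu\in J}|\phi_cz_\mu|\le|z|.
\end{equation}

\smallskip\noindent\textbf{2. The map $c\mapsto\Phi(\phi_cz)$ is a
diffeomorphism from $\fc$ to $\fc^*$.}
Its differential at $0$ is
$c\mapsto2\sum|z_\mu|^2\tilde\mu(c)\,\mu|_\fc$. By the Cauchy--Binet
formula, the determinant is
\[
2^s\sum_{B\subset I,\ |B|=s}\det(\mu|_\fc)_{\mu\in B}\,
\det(\tilde\mu)_{\mu\in B}\prod_{\mu\in B}|z_\mu|^2 .
\]
If the first determinant in a term is non-zero and $\eta$ is small, the
second is close to it. At least one term is of this kind, by (a). So the
Jacobian at $c$ is bounded below by a positive constant times
$\delta(\phi_cz)^{2s}$.

For $y\in[0,\infty)^I$ we have
\[
\sum_{\mu\in I}y_\mu\le C\Bigl(\Bigl|\sum_{\mu\in I}
y_\mu\,\mu|_\fc\Bigr|+\max_J\min_{\mu\in J}y_\mu\Bigr),
\]
where $J$ runs over the non-empty $\fc$-balanced subsets. Indeed the
bracket is continuous and homogeneous of degree one. It vanishes only at
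$y=0$, because the support of $y$ is $\fc$-balanced when the first term
vanishes. Taking $y_\mu=|\phi_cz_\mu|^2$ and using \eqref{updown}, we
find
\begin{equation}\label{proper}
e^{2\kappa|c|_I}\delta(z)^2\le|\phi_cz|^2\le
C\bigl(|\Phi(\phi_cz)|+|z|^2\bigr).
\end{equation}
Our map is therefore a proper local diffeomorphism between vector
spaces, hence a diffeomorphism.

This defines $\tau_t$, which is smooth by the implicit function theorem.
Assertion (1) follows from uniqueness and (2) from \eqref{proper}. Under
the hypothesis of (4), $\phi_b$ is an isometry of each $V_\mu$ with
$\mu\in I$. It thus preserves $\Phi$, and (4) follows from uniqueness.

\smallskip\noindent\textbf{3. Estimates.}
Let $|z|<1/C_0$, $\tau=\tau_t(z)$ and $z'=\phi_\tau z$. Both $z$ and
$z'$ lie in the unit ball. Applying \eqref{updown} to $(\tau,z)$ and to
$(-\tau,z')$ gives
\[
e^{\kappa|\tau|_I}\le\min\bigl(\delta(z)^{-1},\delta(z')^{-1}\bigr).
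\]
Also $|\log\delta(z')-\log\delta(z)|\le2|\tau|_I$ by \eqref{growth}.
With $M=1+2/\kappa$ we get
\begin{equation}\label{delta}
\delta(z)^M\le\delta(z')\le\delta(z)^{1/M}.
\end{equation}
Each derivative of $(c,t,z)\mapsto\Phi(\phi_cz)-(1-t)\Phi(z)$ is
$O(e^{C|c|})$ for some $C$. At $c=\tau$ it is thus bounded by a power of
$1/\delta(z)$. So is the inverse of the differential in $c$, by step 2
and \eqref{delta}. Repeated implicit differentiation shows that $\tau_t$
and $\partial_t\tau_t$ are tempered, and then so is the matrix
$\phi_{\tau_t}$. Finally $h_t$ is linear in $w$, so the chain rule and
\eqref{delta} show that $F\circ h_t\in\F_p(\varepsilon/C_0)$.
\end{proof}

\section{Special decompositions along an invariant subspace}

We keep $I$ fixed and study cocycles of positive degree with
coefficients in $\F_p$. In each statement the data are given on
$U_\varepsilon$ and the solutions are obtained on $U_{\varepsilon/C}$,
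where \emph{$C$ does not depend on $p$}.

\subsection{Two cases in which every cocycle is exact}
A union of balanced sets is balanced. So $I$ has a largest balanced
subset $I_0$, whose span we denote by $L_0$.

\begin{prop}\label{unbal}
Assume $I\ne I_0$ and $(N_{L_0})$. Then every cocycle with coefficients
in $\F_p$ is $dG$, where $G$ has coefficients in $\F_p$. The only
invariant element of $\F_p$ is $0$.
\end{prop}
\begin{proof}
By maximality of $I_0$, the convex hull of $I\setminus I_0$ does not
meet $L_0$. Hence there is $a\in L_0^\perp$ with $\mu(a)<0$ for all
$\mu\in I\setminus I_0$. For $t\ge0$ the map $\phi_{ta}$ is an isometry
on each $V_\mu$ with $\mu\in I_0$, by $(N_{L_0})$. It contracts the
other $V_\mu$, $\mu\in I$, exponentially. Thus, for $|z|<1$ and some
$\kappa>0$,
\[
|\phi_{ta}z|\le C|z|,\qquad
\delta(\phi_{ta}z)\le C\min(\delta(z),e^{-\kappa t}).
\]
The norm of $\phi_{ta}$ on $V$ grows at most exponentially. So for
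$F\in\F_p$ each derivative of $F\circ\phi_{ta}$ is
$O(e^{-Mt}\delta^M)$ for every $M$, and
\[
RF=-\int_0^\infty F\circ\phi_{ta}\,dt
\]
belongs to $\F_p$. The operator $R$ commutes with the $X_i$, and
$X_aRF=RX_aF=F$. This proves the last assertion. For a cocycle $g$,
Cartan's formula gives $g=d(\iota_aRg)$.
\end{proof}

\begin{prop}\label{homot}
Let $\fc$ be adapted to $I$ and let $g$ be an $\ell$-cocycle with
coefficients in $\F_p$. Then $g=g'+dG$, where $g'$ and $G$ have
coefficients in $\F_p$, and:
\begin{enumerate}
\item $g'=0$ if $\ell>r-\dim\fc$;
\item if $I$ is balanced, its span $L$ satisfies $(N_L)$ and
$\fa=L^\perp\oplus\fc$, then $X_c(g')=0$ for all $c\in\fc$.
\end{enumerate}
\end{prop}
\begin{proof}
For $x=(z,w)\notin Z$ define $B_t(x)\colon\fa\to\fa$ by
$B_t(x)a=a+X_a(\tau_t)(z)$. Put
\begin{align*}
g'(x)(a_1,\dots,a_\ell)&=g(h_1x)(B_1a_1,\dots,B_1a_\ell),\\
G(x)(a_2,\dots,a_\ell)&=-\int_0^1
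g(h_tx)(\partial_t\tau_t,B_ta_2,\dots,B_ta_\ell)\,dt .
\end{align*}
These have coefficients in $\F_p$, by Proposition~\ref{retr}(3).

To a cochain $g$ and a point $x$ associate the differential form
$a\mapsto g(\phi_ax)$, defined on
$\{a\in\fa:\phi_ax\in U_\varepsilon\}$. This turns $d$ into the exterior
derivative. For $a$ near $0$ consider the homotopy
$H_t(a)=a+\tau_t(\phi_az)$. It starts at the identity, satisfies
$\phi_{H_t(a)}x=h_t(\phi_ax)$, and has differential $B_t(\phi_ax)$. The
usual homotopy formula for $H_t$ is exactly $g-g'=dG$.

By Proposition~\ref{retr}(1), $B_1$ vanishes on $\fc$, which gives (1).
In case (2), Proposition~\ref{retr}(4) shows that $B_1$ is the constant
projection onto $L^\perp$ along $\fc$. We conclude from
$h_1\circ\phi_c=h_1$.
\end{proof}

\subsection{A decomposition for balanced sets}\label{sec:bal}
In this subsection $I$ is balanced, with span $L$. We assume $(N_{L'})$
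for all balanced $L'$ with $\dim L'\le\dim L$. Let $\fb=L^\perp$ and
let $\fc$ be a complement of $\fb$. It is adapted to $I$ by
Lemma~\ref{adapted}.

Call $w^\alpha$ \emph{resonant} if $\re\pair{\alpha}\in L$. In that case
$(N_L)$ gives $X_b(w^\alpha)=\pair{\alpha}(b)\,w^\alpha$ for $b\in\fb$,
and this eigenvalue is purely imaginary.

Let $T$ be the torus which acts by unit complex scalars on each non-real
block of $V^I$, and trivially on the other blocks of $V$. It commutes
with the $\phi_a$. By $(N_L)$, each $\phi_b$ with $b\in\fb$ acts on
$V^I$ as an element of $T$. We regard a character of $T$ as an element
$m\in\ZM^n$, by choosing one index $j$ for each non-real block of $V^I$.

Let $F$ be any smooth function on $U_\varepsilon$ which is a homogeneous
polynomial of degree $p$ in $w$. Group its monomials according to the
value $\chi=\pair{\alpha}$ and expand their coefficients in Fourier
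series for $T$:
\[
F=\sum_{\chi,m}F_{\chi,m}.
\]
There are finitely many $\chi$. On compact sets, every $C^q$ norm of
$F_{\chi,m}$ decreases faster than any power of $|m|$. The projections
$F\mapsto F_{\chi,m}$ preserve $\F_p$ and commute with all the $X_a$.
For $b\in\fb$,
\begin{equation}\label{eigen}
X_bF_{\chi,m}=(\sigma(b)+N_b)F_{\chi,m},\qquad
\sigma=(\chi+\pair{m})|_\fb ,
\end{equation}
where $N_b$ is the nilpotent operator induced by $N(b)$ on the
finite-dimensional space spanned by the $w^\alpha$ of degree $p$ and
weight $\chi$.

If $\sigma=0$, these monomials are resonant and $N_b=0$. If
$\sigma\ne0$, some $X_b$ is invertible on the component. Let $\Pi F$ be
the sum of the components with $\sigma=0$. Then $\Pi X_b=X_b\Pi=0$ for
$b\in\fb$. Moreover a function annihilated by $\fb$ satisfies $F=\Pi F$,
and so it contains only resonant monomials.

\begin{prop}\label{bal}
Assume in addition $(D_L)$. Then every cocycle $g$ with coefficients in
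$\F_p$ is $f+dG$, where $f$ and $G$ have coefficients in $\F_p$ and $f$
is invariant.
\end{prop}
\begin{proof}
By Proposition~\ref{homot}(2) we may assume that $\fc$ annihilates $g$.
Then $f=\Pi g$ is invariant. For each component with $\sigma\ne0$ choose
a unit vector $b\in\fb$ with $|\sigma(b)|\ge|\sigma|/2$. This component
is a cocycle, so by \eqref{eigen} and Cartan's formula
\[
g_{\chi,m}=dG_{\chi,m},\qquad
G_{\chi,m}=\iota_b(\sigma(b)+N_b)^{-1}g_{\chi,m}.
\]
By $(D_L)$ and the nilpotency of $N_b$, the norm of
$(\sigma(b)+N_b)^{-1}$ grows at most polynomially in $m$. Hence
$G=\sum G_{\chi,m}$ converges in $C^\infty$, has coefficients in $\F_p$,
and satisfies $dG=g-f$.
\end{proof}

\subsection{An invariant Borel resummation}

\begin{lemma}\label{borel}
Let $F_p\in\F_p(\varepsilon)$ for $p\ge0$. There is a germ $F$, flat
along $Z$, whose Taylor series along $V^I$ is $\sum F_p$. Under the
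hypotheses at the start of Subsection~\ref{sec:bal}, if all the $F_p$
are invariant, then $F$ can be chosen invariant.
\end{lemma}
\begin{proof}
For the first assertion put $y=w$ and $D=1$.

For the second, note that the exponents of the resonant monomials are
the non-negative elements of a subgroup of $\ZM^n$. They therefore form
a monoid generated by its minimal non-zero elements. These are finite in
number by Dickson's lemma; call them $\alpha^1,\dots,\alpha^s$, and let
$D\ge1$ bound their degrees. Put
\[
y=(w^{\alpha^1}\circ h_1,\dots,w^{\alpha^s}\circ h_1).
\]
By Proposition~\ref{retr}(1) and (4), $|y|^2$ is invariant. The path
$h_t(x)$ lies in an orbit, and it stays in $U_\varepsilon$ if
$x\in U_{\varepsilon/C_0}$. So $F_p=F_p\circ h_1$ there. Recall also
that $F_p$ contains only resonant monomials.

In both cases $y$ is tempered and vanishes for $w=0$, and $F_p$ is a
finite sum of terms $u(z)y^\beta$ with $u$ flat along $Z$ and
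$|\beta|\ge p/D$. Let $\psi$ be a smooth function on $[0,\infty)$, equal
to $1$ near $0$ and supported in $[0,1]$. We set
\[
F=\sum_{p\ge0}F_p\,\psi(|y|^2/\varepsilon_p^2),\qquad
0<\varepsilon_p\le1 .
\]
Each term is smooth and flat along $Z$, and is invariant in the second
case. Its Taylor series along $V^I$ is $F_p$: this is clear outside $Z$
and follows on $Z$ by continuity.

The derivatives of order at most $q$ of
$y\mapsto y^\beta\psi(|y|^2/\varepsilon_p^2)$ are
$O(\varepsilon_p^{|\beta|-q})$. The powers of $1/\delta$ coming from the
derivatives of $y$ are absorbed by the flat coefficients $u$. So on a
fixed compact neighbourhood of the origin the $p$-th term has $C^q$ norm
at most $C_{p,q}\,\varepsilon_p^{p/D-q}$. Choose $\varepsilon_p$ so that
this is at most $2^{-p}$ for all integers $q<p/D$. Then the series
converges in $C^\infty$.
\end{proof}

\section{The proof of Theorems~\ref{main} and~\ref{exact}}

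Fix $k$. Call a subspace \emph{small} if it is balanced and has
dimension at most $r-k$. List the subsets of $E$ so that each comes
after all its proper subsets, and so that those contained in some small
subspace come first. The last one is $E$, and $V^E=V$.

\subsection{The conditions are sufficient}\label{sec:suff}
Assume $(N_L)$ and $(D_L)$ for all small $L$, and let $g$ be a cocycle
of degree $\ell\ge k$. By subtracting invariant cochains and
coboundaries, we make $g$ flat along each $V^I$ in turn. At the last
step $g$ becomes zero, which proves $(P_\ell)$.

Suppose that $g$ is flat along $V^{I'}$ for all $I'$ preceding $I$. Let
$\sum g_p$ be its Taylor series along $V^I$. Each $g_p$ is a cocycle,
because the $X_a$ preserve the degree in $w$. It has coefficients in
$\F_p(\varepsilon)$, with $\varepsilon$ independent of $p$, because $g$
is flat along $V^{I\setminus\{\mu\}}$ for all $\mu\in I$. Let $I_0$ be
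the largest balanced subset of $I$ and $L_0$ its span. We distinguish
three cases.
\begin{itemize}
\item[(A)] $L_0$ is small and $I=I_0$. Proposition~\ref{bal} gives
$g_p=f_p+dG_p$ with $f_p$ invariant.
\item[(B)] $L_0$ is small and $I\neq I_0$. Proposition~\ref{unbal} gives
$g_p=dG_p$.
\item[(C)] $\dim L_0>r-k$. By Lemma~\ref{adapted} there is an adapted
subspace of dimension $r-k+1$. Proposition~\ref{homot}(1) gives
$g_p=dG_p$.
\end{itemize}
All these cochains have coefficients in $\F_p$ and are defined on a
neighbourhood independent of $p$. Lemma~\ref{borel} resums $\sum G_p$ to
a cochain $G$. In case (A) it resums $\sum f_p$ to an invariant cochain
$f$; in the other cases let $f=0$.

The cocycle $g-f-dG$ is flat along $V^I$. A set $I'$ preceding $I$ does
not contain $I$, so $V^{I'}\subset Z$. Since $f$ and $G$ are flat along
$Z$, flatness along $V^{I'}$ is preserved. This completes the induction.

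\subsection{Proof of Theorem~\ref{exact}}
Let $f=dG$ be invariant and let $L$ be small. Take $I=E\cap L$ and
$\fb=L^\perp$. For the Taylor coefficients along $V^I=V_L$ we have
\[
f_p|_\fb=\Pi f_p|_\fb=\Pi(dG_p)|_\fb=0,
\]
since $\Pi X_b=0$ for $b\in\fb$. So the condition is necessary.

Conversely, let $f$ be an invariant $k$-cochain satisfying the
condition. We run the induction above. While $I$ is contained in a small
subspace, we shall keep $f$ invariant. For such an $I$, case (C) does
not occur. In case (B), $f$ is already flat along $V^I$, by the last
assertion of Proposition~\ref{unbal}.

In case (A) let $L=L_0$, and let $(\xi_i)$ be a basis of $L$. Since
$V^I\subset V_L$, each $f_p$ restricts to zero on $L^\perp$. Hence
$f_p=\sum_i\xi_i\wedge f_{p,i}$, where the $f_{p,i}$ are invariant
cochains with coefficients in $\F_p$. Let $F_i$ be an invariant
resummation of $\sum_pf_{p,i}$, given by Lemma~\ref{borel}, and put
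\[
G=-\sum_i\xi_i(\tau_1)\,F_i .
\]
This cochain is smooth and flat along $Z$, as $\tau_1$ is tempered.
Proposition~\ref{retr}(1) and (4) give $d(\xi_i(\tau_1))=-\xi_i$. So
$dG=\sum\xi_i\wedge F_i$ is invariant and has the same Taylor series as
$f$ along $V^I$. By the first part of the proof, $f-dG$ still satisfies
the condition of the theorem, and the induction continues.

The remaining sets $I$ are all in cases (B) and (C). There only
coboundaries are subtracted and $(D_L)$ is not used. Hence $f$ is exact.
\qed

\subsection{The conditions $(N_L)$ are necessary}\label{sec:N}
Let $L$ be a small subspace of least dimension for which $(N_L)$ fails.
We show that $(P_\ell)$ fails for $\ell=r-\dim L\ge k$.

Put $I=E\cap L$ and $\fb=L^\perp$, and let $\fc$ be a complement of
$\fb$. By minimality and Lemma~\ref{adapted}, $\fc$ is adapted to $I$.
So Proposition~\ref{retr}(1)--(3) applies. If $v\in\F_p$, then
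$u=v\circ h_1$ is a smooth germ annihilated by $\fc$. Its product with a
volume form of $\fb$, pulled back to $\fa$ by the projection along
$\fc$, is an $\ell$-cocycle. So $(P_\ell)$ would give
\begin{equation}\label{top}
u=f+\sum_iX_{b_i}(G_i),\qquad b_i\in\fb,\quad f\text{ invariant}.
\end{equation}
We shall choose $v$ so that this is impossible.

\smallskip\noindent\textbf{1. An obstruction.}
There are $b_0\in\fb$, $\mu_0\in E$ and integers $n_\mu\ge0$ such that
$N(b_0)\ne0$ on $V_{\mu_0}$, $n_{\mu_0}\ge1$ and $\sum n_\mu\mu\in L$.
If $\mu_0\in L$, we may take $n_{\mu_0}=1$ and all other $n_\mu=0$. If
$\mu_0\notin L$, we may take $n_\mu=0$ for $\mu\in L$.

Choose a common eigenvector $e_\mu\in V_\mu\otimes\CM$ of the $A(a)$ for
each $\mu$. We can take $e_{\mu_0}=N(b_0)e'$ with $e'$ in the same
generalised weight space, because the image of $N(b_0)$ is invariant.
Let
\[
Q=\prod_\mu(\partial_{e_\mu}\partial_{\bar e_\mu})^{n_\mu},
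\]
and let $Q'$ be obtained by replacing one factor $\partial_{e_{\mu_0}}$
with $\partial_{e'}$. We have $[\partial_e,X_a]=\partial_{A(a)e}$, and
$\sum n_\mu\mu$ vanishes on $\fb$. Therefore
\[
[Q,X_b]=0\quad(b\in\fb),\qquad[Q',X_{b_0}]=Q .
\]
Applying $Q$ to \eqref{top} gives
\begin{equation}\label{obst}
Qu=-X_{b_0}(Q'f)+\sum_iX_{b_i}(QG_i).
\end{equation}

Let $Y=\bigcap_a\ker N(a)$. It contains $\re e_\mu$ and $\im e_\mu$, and
on it $|\phi_az_\mu|=e^{\mu(a)}|z_\mu|$. Write
$\sum_{\mu\in I}\gamma_\mu\mu=0$ with $\gamma_\mu>0$. Choose
$z^0\in Y\cap V^I$ with $|z^0_\mu|^2=\varepsilon\gamma_\mu$, where
$\varepsilon$ is small. The closure $K$ of $\{\phi_bz^0:b\in\fb\}$ is a
torus (possibly a point) contained in $Y$. It lies arbitrarily close to
the origin, and $\Phi=0$ on it. By \eqref{obst}, $Qu$ has mean zero for
the Haar measure of $K$.

\smallskip\noindent\textbf{2. Choice of $v$.}
Let $\varrho=\prod_{\mu\in I}|z_\mu|^{\gamma_\mu}$. For $\mu\notin I$
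let $\xi_\mu$ be a real linear form on $V_\mu$ with
$\xi_\mu(e_\mu)\ne0$. Take
\[
v=e^{-1/\varrho}\prod_{\mu\notin I}\xi_\mu(w_\mu)^{2n_\mu},
\]
which belongs to some $\F_p$.

If $\mu_0\notin L$, then $Q$ differentiates only in $w$, and
$u(z,\cdot)=v(z,\cdot)$ for $z\in K$. So on $K$
\[
Qu=e^{-1/\varrho}\prod_{\mu\notin I}(2n_\mu)!\,
|\xi_\mu(e_\mu)|^{2n_\mu}>0 .
\]

If $\mu_0\in L$, then $v=e^{-1/\varrho}$ is invariant on $Y$, so $u=v$
on $Y$. The operator
$Q=\partial_{\re e_{\mu_0}}^2+\partial_{\im e_{\mu_0}}^2$ is tangent to
$Y$. Where $\varrho$ is small and positive, $v$ has positive first and
second derivatives as a function of $|z_{\mu_0}|$. Its Hessian in
$z_{\mu_0}$ is therefore positive definite, and again $Qu>0$ on $K$.

In both cases we contradict step 1.

\subsection{The conditions $(D_L)$ are necessary}\label{sec:D}
Assume $(N_L)$ for all small subspaces, and suppose that $(D_L)$ fails
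for a small $L$. We show that $(P_k)$ fails, by adapting the classical
construction for Liouville vector fields on a torus (see \cite{GW}).
Take $I=E\cap L$, and $\fb$, $\fc$ as before.

There are $\beta$ and a sequence $m^\nu$ as in $(D_L)$ such that
\[
\sigma_\nu=\pair{\beta+m^\nu}|_\fb\qquad\text{satisfies}\qquad
0<|\sigma_\nu|<(2+|m^\nu|)^{-\nu}.
\]
Shifting the $m^\nu$ by a fixed vector and passing to a subsequence, we
may assume that $\beta_j=0$ when $\re\lambda_j\in L$, and that the
$\sigma_\nu$ are distinct. The real part of $\sigma_\nu$ is independent
of $\nu$, hence zero. So $w^\beta$ is resonant. The functions
\[
v_\nu=w^\beta\prod_{\re\lambda_j\in L}
e^{-1/|x_j|^2}\Bigl(\frac{x_j}{|x_j|}\Bigr)^{m^\nu_j}
\]
belong to $\F_{|\beta|}$ and satisfy $X_b(v_\nu)=\sigma_\nu(b)v_\nu$ for
$b\in\fb$. Their $C^q$ norms on compact sets are $O((2+|m^\nu|)^q)$.

Since $k\le\dim\fb$, we can choose $k-1$ orthonormal elements of
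$\fb^*\otimes\CM$ orthogonal to $\sigma_\nu$. Let $\omega_\nu$ be their
exterior product, so that $|\sigma_\nu\wedge\omega_\nu|=|\sigma_\nu|$.
Pull back forms on $\fb$ to $\fa$ by the projection along $\fc$, and put
\[
g=\Bigl(\sum_\nu v_\nu\,\sigma_\nu\wedge\omega_\nu\Bigr)\circ h_1 .
\]
The series converges in $C^\infty$, so $g$ has coefficients in
$\F_{|\beta|}$. It is a cocycle, because by Proposition~\ref{retr} its
$\nu$-th term is $d((v_\nu\circ h_1)\,\omega_\nu)$.

Suppose that $g=f+dG$ with $f$ invariant. Choose $z^0\in V^I$ with
$|z_\mu^0|^2=\varepsilon\gamma_\mu$, $\varepsilon$ small, and with
$x_j(z^0)\ne0$ whenever $\re\lambda_j\in L$. To a function $F$ associate
the quasi-periodic function on $\fb$
\[
\tilde F(b)=\partial_w^\beta(F\circ\phi_b)(z^0,0)
=e^{\pair{\beta}(b)}\,(\partial_w^\beta F)(\phi_bz^0,0).
\]
The second equality uses $(N_L)$. Let $\hat F(\nu)$ be the mean value of
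$e^{-\sigma_\nu}\tilde F$. Then
$\widehat{X_bF}(\nu)=\sigma_\nu(b)\hat F(\nu)$, and $\hat F(\nu)\to0$ by
Bessel's inequality. In particular $\hat f(\nu)=0$.

Since $\Phi(\phi_bz^0)=0$, the map $h_1$ is the identity on
$\{\phi_bz^0\}\times W$. Moreover $\tilde v_\nu=c_\nu e^{\sigma_\nu}$,
where $|c_\nu|>0$ does not depend on $\nu$. Restricting $g=f+dG$ to
$\fb$, we get
\[
c_\nu\,\sigma_\nu\wedge\omega_\nu=\sigma_\nu\wedge\hat G(\nu)|_\fb .
\]
Hence $|c_\nu|\le|\hat G(\nu)|\to0$, a contradiction.

\medskip
Subsection~\ref{sec:suff} shows that (2) implies (1) in
Theorem~\ref{main}. Subsections~\ref{sec:N} and~\ref{sec:D} show that
(1) implies (2), and Subsection~\ref{sec:D} also gives the last
assertion. \qed

\section{Deformations of completely integrable systems}\label{sec:def}

Let $q_1,\dots,q_r$ be a Williamson basis \cite{will} of a Cartan
subalgebra of $\mathfrak{sp}(2r,\RM)$, regarded as functions on
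$\RM^{2n}$ with $r\le n$. In symplectic coordinates $(x_i,y_i)$, each
$q_i$ is elliptic, $x_i^2+y_i^2$, or hyperbolic, $x_iy_i$, or belongs to
a focus-focus pair
\[
q_i=x_iy_i+x_{i+1}y_{i+1},\qquad q_{i+1}=x_iy_{i+1}-x_{i+1}y_i .
\]
Let $X_i$ be the Hamiltonian vector fields and let $\C$ be the algebra
of germs of common first integrals.

Let $\mathcal H$ be the set of indices $i$ such that $q_i$ is hyperbolic
or is the first member of a focus-focus pair. For $i\in\mathcal H$ let
$S_i$ be the zero set of $X_i$. For $J\subset\{1,\dots,r\}$ let
$\C_J\subset\C$ be the ideal of first integrals which are flat along
$\bigcap_{i\in J\cap\mathcal H}S_i$. Thus $\C_J=0$ if
$J\cap\mathcal H$ is empty.

\begin{thm}\label{williamson}
For every Williamson type and every $k\ge1$, the map
$(f_J)\mapsto\sum f_Je^J$ induces an isomorphism from
$\bigoplus_{|J|=k}\C/\C_J$ onto the $k$-th cohomology group of $d$.
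\end{thm}
\begin{proof}
The map is onto by Corollary~\ref{cartan}. The non-zero elements of $E$
are the $\pm e^i$ with $i\in\mathcal H$. So the balanced subspaces are
the spans $L$ of $\{e^i:i\in\mathcal H'\}$ for
$\mathcal H'\subset\mathcal H$, and
$V_L=\bigcap_{i\in\mathcal H\setminus\mathcal H'}S_i$. By
Theorem~\ref{exact}, $\sum f_Je^J$ is exact if and only if $f_J$ is flat
along $V_L$ whenever $J\cap\mathcal H'=\emptyset$. For a given $J$ the
strongest of these conditions is the one with
$\mathcal H'=\mathcal H\setminus J$, and it reads $f_J\in\C_J$.
\end{proof}

When $r=n$, the deformation complex of \cite{MV} is obtained from our
complex by taking coefficients modulo $\C$ in degrees $0$ and $1$. It is
shown there that its cohomology satisfies $H^1(\mathbf q)=0$. In degrees
at least two the two complexes have the same cocycles and coboundaries.
Hence
\[
H^k(\mathbf q)\simeq\bigoplus_{|J|=k}\C/\C_J\qquad(2\le k\le n),
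\]
and none of these groups is zero. For instance, a focus-focus point in
$\RM^4$ has $H^2(\mathbf q)\simeq\RM[[q_1,q_2]]$.

We end with a converse which does not assume linearity. Let
$\mathbf f=(f_1,\dots,f_n)$ be a germ of completely integrable system on
$(\RM^{2n},0)$: the $f_i$ commute, and their differentials are
independent almost everywhere. Let $\C_{\mathbf f}$ be the algebra of
germs commuting with all the $f_i$. It is abelian for the Poisson
bracket, and two systems are called equivalent when they have the same
algebra \cite[Section 6]{MV}.

\begin{prop}
Suppose that $df_i(0)=0$ for all $i$, and that the Hamiltonian vector
fields of $\mathbf f$ satisfy $(P_n)$. Then $\mathbf f$ is equivalent to
a system $\mathbf h$ whose quadratic parts span a Cartan subalgebra of
$\mathfrak{sp}(2n,\RM)$.
\end{prop}
\begin{proof}
The Hamiltonian vector fields vanish at $0$, so $\fa=\RM^n$ acts on the
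space of $2$-jets of functions. Let $M$ be the generalised weight space
of weight zero. The $2$-jets of elements of $\C_{\mathbf f}$ form a
subspace $M'\subset M$ annihilated by $\fa$. Property $(P_n)$ gives
$M=M'+\fa M$. Then $\fa M=\fa^2M$, so $\fa M=0$ by nilpotency, and
$M=M'$.

The semisimple parts of the Hessians of the $f_i$ commute. They
therefore lie in a Cartan subalgebra of the Lie algebra of quadratic
forms, and this subalgebra is contained in $M$. Choose
$h_1,\dots,h_n\in\C_{\mathbf f}$ whose $2$-jets form a basis of it. They
commute, and $dh_1\wedge\dots\wedge dh_n$ is not flat at $0$, hence is
non-zero almost everywhere near $0$. So $\mathbf h$ is a completely
integrable system. Since $\C_{\mathbf f}$ is abelian and contains the
$h_i$, we have $\C_{\mathbf f}\subset\C_{\mathbf h}$. Since
$\C_{\mathbf h}$ is abelian and contains the $f_i$, we have
$\C_{\mathbf h}\subset\C_{\mathbf f}$.
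\end{proof}

\end{document}
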